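\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\newcommand{\van}{\mathrm{van}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\ku}{\mathcal{U}}

\begin{document}

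\title{Nested varieties of K3 type from an affine complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bernardara, Fatighenti and Manivel: the K3 Hodge structure of a hyperplane section of $\Gr(3,10)$ occurs three times in the cohomology of the associated congruence of lines, three times in that of the Peskine variety, and once in that of each of two hyperplane sections of isotropic Grassmannians. We work on the complement of the hyperplane section, where the relevant correspondences become bundles of affine spaces or, up to homotopy, of quaternionic projective spaces. The proof holds over the integers, and needs neither blow-ups nor computations of Hodge numbers.
\end{abstract}

\maketitle

\section{Introduction}

A skew-symmetric three-form in ten variables defines several Fano varieties whose cohomology resembles, in part, that of a K3 surface. The first is a hyperplane section $Y$ of $\Gr(3,10)$, whose vanishing cohomology was related by Debarre and Voisin to a hyperk\"ahler fourfold \cite{dv}. Others are the congruence of lines $T\subset\Gr(2,10)$ \cite{dpfmr}, the Peskine variety $P\subset\PP^9$, and hyperplane sections $Y_1$ and $Y_2$ of a symplectic and of a bisymplectic Grassmannian \cite{fm}. The main theorem of Bernardara, Fatighenti and Manivel \cite[Theorem 19]{bfm} says that, apart from Hodge classes, the cohomology of all these varieties consists of copies of a single Hodge structure.

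Their proof follows a chain of four correspondences between projective varieties. It uses three blow-ups, a decomposition theorem for projective fibrations with jumping fibers \cite[Appendix A]{bfm}, and a comparison of the Hodge numbers of the varieties in the chain. The decomposition needed there is a form of the Cayley trick. Jiang established it for Chow motives \cite{jiang}, and Laterveer deduced motivic versions of the relations between $Y$, $Y_1$ and $Y_2$ \cite{laterveer}. By another route, through the hyperk\"ahler fourfold and a special divisor in its moduli space, Benedetti and Song obtained an integral Hodge isometry between the K3 structures in the middle cohomology of $Y$ and of $P$ \cite{bs}.

In this paper we derive the whole theorem from the affine variety $A=\Gr(3,10)\setminus Y$, whose odd cohomology is exactly the vanishing cohomology of $Y$. The result, stated in full as Theorem \ref{main}, is the following.

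\begin{theorem*}
For a general three-form, the integral Hodge structure $H^{20}_{\van}(Y,\ZZ)$ embeds, up to Tate twists, in each of the groups
$$H^{14}(Y_1,\ZZ),\qquad H^8(Y_2,\ZZ),\qquad H^{j}(T,\ZZ)\ \ (j=6,8,10),\qquad H^{j}(P,\ZZ)\ \ (j=4,6,8).$$
For $Y_1$, $Y_2$ and $T$ its image is the vanishing cohomology. The rest of the rational cohomology of the four varieties is spanned by Hodge classes.
\end{theorem*}

There are three independent steps. For $Y_1$ and $Y_2$, we pass from $A$ to closed subvarieties by removing open sets which have the homotopy type of affine varieties of small dimension. For $T$, we note that a $\PP^2$-bundle over $A$ is an affine bundle over the complement of $T$. For $P$, we map the dual $\PP^2$-bundle to $\PP^9$: up to homotopy, the fiber is $\HH\PP^2$ over $P$ and $\HH\PP^3$ elsewhere. Each step ends with a Gysin sequence. Besides classical topology and mixed Hodge theory, we only quote the description of $H^{20}_{\van}(Y)$ in \cite{dv}, which is also the starting point of \cite{bfm}.

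The idea of relating these varieties by projections and by jumps through flag varieties belongs to \cite{bfm}. Replacing the complement of a zero locus by an affine bundle over it is the device behind Sommese's Lefschetz theorem for ample vector bundles (\cite{sommese}, \cite[\S 7.1]{lazarsfeld}), and our step for $T$ is a direct application of it. Bundles of non-isotropic planes were applied to skew-symmetric degeneracy loci by Graham \cite{graham}, and studied as algebraic quaternionic projective bundles by Panin and Walter \cite{pw}. Our contribution is the treatment of the projections, and the passage from $Y$ to $P$ in a single jump. The categorical results of \cite{bfm}, including those on Coble cubics, are a separate matter and are not discussed here.

\subsection*{Notations}
We fix a complex vector space $V$ of dimension $10$ and a form $\Omega\in\wedge^3V^*$. For $u\in V$ we write $\Omega_u=\Omega(u,\bullet,\bullet)$; if $u\ne0$, this two-form descends to $V/\langle u\rangle$, so it has rank at most $8$. On a Grassmannian, $\ku$ is the tautological subbundle and $\kq$ the quotient bundle. Projective bundles parametrize lines. We consider:
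\begin{itemize}
\item $Y\subset\Gr(3,V)$, the locus of three-spaces on which $\Omega$ vanishes;
\item $T\subset\Gr(2,V)$, the locus of planes $\langle u,v\rangle$ such that $\Omega(u,v,\bullet)=0$;
\item $P\subset\PP(V)=\PP^9$, the locus of points $[u]$ such that $\Omega_u$ has rank at most $6$.
\end{itemize}
Choose $[e_1]\notin P$ and let $V_1=\langle e_1\rangle$. The kernel of $\omega_1=\Omega_{e_1}$ is a plane $V_2=\langle e_1,e_2\rangle$, which also lies in the kernel of $\omega_2=\Omega_{e_2}$. With linear forms $e_1^*,e_2^*$ dual to $e_1,e_2$, we can write
\begin{equation}\label{split}
\Omega=e_1^*\wedge\omega_1+\Omega^{(1)},\qquad \Omega^{(1)}=e_2^*\wedge\omega_2+\Omega^{(2)},
\end{equation}
where $\Omega^{(r)}$ is a three-form on $V/V_r$. For $r=1,2$ we consider:
\begin{itemize}
\item $I_r\subset\Gr(3,V/V_r)$, the locus of three-spaces isotropic for $\omega_1,\ldots,\omega_r$;
\item $Y_r\subset I_r$, the hyperplane section defined by $\Omega^{(r)}$.
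\end{itemize}

As in \cite{bfm}, the pair $(\Omega,e_1)$ is supposed to be general. Precisely, we assume throughout that:
\begin{itemize}
\item[(G1)] $Y,T,P,I_1,Y_1,I_2,Y_2$ are smooth, of dimensions $20,8,6,15,14,9,8$;
\item[(G2)] $\Omega_u$ has rank exactly $6$ for all $[u]\in P$;
\item[(G3)] the Pfaffian of $\omega_2-t\omega_1$ on $V/V_2$ has four distinct roots.
\end{itemize}
These are dense open conditions. Indeed the components in \eqref{split} can be prescribed freely, Bertini's theorem applies to the globally generated bundles $\ko(1)$, $\kq^*(1)$, $(\wedge^2\kq^*)(1)$ and $\wedge^2\ku^*$ that define our loci, and two-forms in nine variables of rank $6$ (resp.\ at most $4$) occur in codimension $3$ (resp.\ $10$).

\section{Vanishing cohomology and complements}

\subsection{Definitions and standard facts}\label{facts}
Unless otherwise indicated, cohomology has integer coefficients and carries its mixed Hodge structure \cite{deligne}. Such a structure is \emph{of type $(p,p)$} if it becomes a sum of copies of $\QQ(-p)$ over $\QQ$.

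Let $\iota:X\hookrightarrow G$ be a closed embedding of smooth varieties, of codimension $d$. The \emph{Gysin sequence}
$$\cdots\lra H^{j+2d-1}(G\setminus X)(d)\xrightarrow{\ \res\ }H^j(X)\xrightarrow{\ \iota_*\ }H^{j+2d}(G)(d)\lra H^{j+2d}(G\setminus X)(d)\lra\cdots$$
is an exact sequence of mixed Hodge structures. It is compatible with multiplication by classes of even degree on $G$, and with pull-back by smooth morphisms to $G$. The \emph{vanishing cohomology} is $H^j_{\van}(X)=\ker\iota_*=\operatorname{im}(\res)$. For the varieties above it refers to the ambient spaces in which they were defined; in particular, to $I_r$ for $Y_r$. If $G$ has no odd cohomology, then
\begin{equation}\label{residue}
\res:H^{j+2d-1}(G\setminus X)(d)\xrightarrow{\ \sim\ }H^j_{\van}(X)\qquad\text{for $j$ even.}
\end{equation}

An \emph{affine bundle} is a morphism which is a locally trivial fibration in affine spaces. Being a homotopy equivalence, it induces isomorphisms of mixed Hodge structures. We will meet two kinds:
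\begin{itemize}
\item $\PP(\ke)\setminus\PP(\ker\ell)$, where $\ell$ is a surjection from a vector bundle $\ke$ to a line bundle;
\item for $W'\subset W$, the projection $\{U\in\Gr(k,W):U\cap W'=0\}\to\Gr(k,W/W')$, and its restrictions over subvarieties.
\end{itemize}

We will also use the theorem of Andreotti and Frankel \cite{af}, that a smooth affine variety has no cohomology in degrees above its dimension, and the Leray--Hirsch theorem in the following form. Suppose that a morphism $F\to B$ is a topological fiber bundle, and that $c\in H^{2p}(F)$ is a Chern class of an algebraic vector bundle such that $1,c,\ldots,c^m$ restrict to a basis of the cohomology of each fiber. Then these classes form a basis of $H^*(F)$ over $H^*(B)$, and give isomorphisms of mixed Hodge structures $H^k(F)\simeq\bigoplus_{i=0}^mH^{k-2pi}(B)(-pi)$.

\subsection{The complement of the hyperplane section}
We set
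$$A=\Gr(3,V)\setminus Y,\qquad \Lambda=H^{20}_{\van}(Y)(10),$$
so that $\Lambda$ has weight zero.

\begin{lemma}\label{complement}
The only nonzero odd cohomology group of $A$ is $H^{21}(A)\simeq\Lambda(-11)$. If $F$ is the projectivization of a rank three vector bundle on $A$, then $H^{2p}(F)$ is of type $(p,p)$ for all $p$, and
$$H^{2p-1}(F)\simeq\begin{cases}\Lambda(-p)&\text{for } p=11,12,13,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
By \eqref{residue}, $H^{j+1}(A)(1)\simeq H^j_{\van}(Y)$ for $j$ even. This group is zero for $j>20$, since $A$ is affine of dimension $21$. It is also zero for $j<20$: in that range $\iota^*$ is bijective by the Lefschetz hyperplane theorem, and $\iota_*\iota^*$ is injective on the free group $H^j(\Gr(3,V))$ by the hard Lefschetz theorem.

By the Lefschetz hyperplane theorem and Poincar\'e duality, $Y$ has no odd cohomology. So $H^{2p}(A)$ is a quotient of $H^{2p}(\Gr(3,V))$, and is of type $(p,p)$. Finally, $H^k(F)\simeq\bigoplus_{i=0}^2H^{k-2i}(A)(-i)$ by Leray--Hirsch.
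\end{proof}

\section{Projections and jumps on the complement}

This section carries the odd cohomology of $A$ to the other varieties: first to $Y_1$ and $Y_2$ by projecting, then to $T$ and $P$ by jumping to planes and to lines.

\subsection{Projecting to isotropic Grassmannians}
Consider the closed subvarieties $A=N_0\supset N_1\supset N_2$ defined by
$$N_r=\{U\in A:\ \omega_i|_U=0\text{ for } 1\le i\le r\}.$$
Let $r=1$ or $2$. On a three-space $U$ isotropic for $\omega_1,\ldots,\omega_r$, the forms $\Omega$ and $\Omega^{(r)}$ agree by \eqref{split}, and the latter can be nonzero only if $U\cap V_r=0$. Hence $N_r$ is the preimage of $I_r\setminus Y_r$ under the projection from $V_r$, and
\begin{equation}\label{projection}
N_r\lra I_r\setminus Y_r
\end{equation}
is an affine bundle, with fibers of dimension $3r$. In particular $N_r$ is smooth of dimension $21-3r$.

\begin{lemma}\label{small}
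For $r=1,2$ and $k>12$, we have $H^k(N_{r-1}\setminus N_r)=0$.
\end{lemma}

\begin{proof}
Let $S\subset\Gr(2,V)$ be the variety of planes $L$ such that $\omega_r|_L\neq0$ and $\omega_i|_L=0$ for $i<r$. Let $\bar S\subset\Gr(2,V/V_2)$ be defined by the same conditions. It is the complement of a hyperplane section, either in $\Gr(2,8)$ or in the Grassmannian of isotropic planes for the symplectic form $\omega_1$. So $\bar S$ is smooth and affine, of dimension at most $12$. Let $M$ be the variety of flags $L\subset U$ with $L\in S$ and $U\in N_{r-1}$. By the Andreotti--Frankel theorem, it suffices to show that the three maps
$$\xymatrix@R=16pt{& M\ar[dl]_{\alpha}\ar[dr]^{\beta} & & \\ N_{r-1}\setminus N_r & & S\ar[r]^{\pi} & \bar S}$$
are affine bundles.

The planes in $U$ are the points of $\PP(\wedge^2U)$, and $\omega_r$ is a linear form on $\wedge^2U$, nonzero exactly when $U\notin N_r$. This settles the case of $\alpha$.

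A plane $L\in S$ meets $V_2\subset\ker\omega_r$ trivially. So $S$ is the preimage of $\bar S$ under the projection from $V_2$, which settles the case of $\pi$.

For $L=\langle x,y\rangle\in S$, let $L^\perp$ be $V$ if $r=1$, and the $\omega_1$-orthogonal of $L$ if $r=2$. It contains $L$ and $e_r$, and its dimension is constant because $L\cap\ker\omega_1=0$. The three-space $L\oplus\langle v\rangle$ belongs to $N_{r-1}$ if and only if $v\in L^\perp$ and $\Omega(v,x,y)\neq0$. The linear form $\Omega(\bullet,x,y)$ is not zero on $L^\perp/L$, since its value at $e_r$ is $\omega_r(x,y)$. So $\beta$ is an affine bundle as well.
\end{proof}

\begin{prop}\label{propY}
There are isomorphisms of integral Hodge structures $H^{14}_{\van}(Y_1)\simeq\Lambda(-7)$ and $H^8_{\van}(Y_2)\simeq\Lambda(-4)$. Moreover, $H^*(I_r)$ is freely generated by algebraic classes.
\end{prop}

\begin{proof}
We start with the last claim, which is well known (see \cite{benedetti} for $I_2$). Let $t_1,\ldots,t_4$ be the roots in (G3). The kernels $E_i$ of $\omega_2-t_i\omega_1$ on $V/V_2$ are distinct eigenspaces of $\omega_1^{-1}\omega_2$, of even positive dimension. So they are planes, and $V/V_2=\bigoplus E_i$. They are mutually orthogonal for both forms, since $t_i\omega_1(x,y)=\omega_2(x,y)=t_j\omega_1(x,y)$ for $x\in E_i$, $y\in E_j$. Let $\CC^*$ act on $E_i$ with weights $\pm i$, and on $V/V_1\simeq\langle e_2\rangle\oplus V/V_2$ by fixing $e_2$. This action preserves $\omega_1$ and $\omega_2$, and its weights are distinct. It therefore acts on the smooth projective variety $I_r$ with finitely many fixed points, and such a variety is paved by affine spaces \cite{bb}.

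By Lemma \ref{small}, the Gysin map $H^{k-6}(N_r)(-3)\to H^k(N_{r-1})$ is an isomorphism for $k\ge14$. Hence
$$H^9(N_2)(-6)\simeq H^{15}(N_1)(-3)\simeq H^{21}(A)\simeq\Lambda(-11).$$
Finally, \eqref{projection} and \eqref{residue} give $H^{15}(N_1)(1)\simeq H^{14}_{\van}(Y_1)$ and $H^9(N_2)(1)\simeq H^8_{\van}(Y_2)$.
\end{proof}

\subsection{Jumping to the congruence of lines}
Let $F'=\PP_A(\wedge^2\ku)$ be the variety of flags $U_2\subset U_3$ with $U_3\in A$. Its fiber over $U_2=\langle u,v\rangle\in\Gr(2,V)$ is the set of points of $\PP(V/U_2)$ at which the linear form $\Omega(u,v,\bullet)$ does not vanish. So $F'$ is an affine bundle over $\Gr(2,V)\setminus T$.

\begin{prop}\label{propT}
The integral Hodge structure $H^{2p}_{\van}(T)$ is isomorphic to $\Lambda(-p)$ for $p=3,4,5$, and is zero otherwise. For $j$ odd, $H^j(T,\QQ)=0$.
\end{prop}

\begin{proof}
As $T$ has codimension $8$, the residue is a morphism $H^{j+15}(F')(8)\to H^j(T)$. For $j$ even, apply \eqref{residue} and Lemma \ref{complement}. For $j$ odd, this morphism is surjective, because $\Gr(2,V)$ has no odd cohomology. But its source has weight $j-1$ by Lemma \ref{complement} and its target has weight $j$, so it is zero over $\QQ$.
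\end{proof}

\subsection{Jumping to the Peskine variety}
When we jump from three-spaces to lines, the fibers are varieties of non-isotropic planes. Their cohomology is classical (see also \cite{pw}); we recall the argument.

\begin{lemma}\label{quaternionic}
Let $\omega$ be a two-form of rank $2m>0$ on a vector space $W$, and let $\Sigma\subset\Gr(2,W)$ be the set of planes on which $\omega$ is not zero. Then $H^*(\Sigma)=\ZZ[c]/(c^m)$, where $c=c_2(\ku)$.
\end{lemma}

\begin{proof}
The projection from $\ker\omega$ makes $\Sigma$ an affine bundle over its analogue for $W/\ker\omega$, and preserves $\ku$. So we may suppose that $W=\CC^{2m}=\HH^m$ with its standard symplectic form. Then $\Sigma=\Sp_{2m}(\CC)/(\Sp_2(\CC)\times\Sp_{2m-2}(\CC))$, and the quaternionic lines form the compact orbit $\HH\PP^{m-1}=\Sp(m)/(\Sp(1)\times\Sp(m-1))$ in $\Sigma$. Each of these compact groups is a deformation retract of the corresponding complex group, so $\HH\PP^{m-1}\subset\Sigma$ is a homotopy equivalence. The class $c$ restricts, up to sign, to the Euler class of the tautological quaternionic line bundle, which generates the ring $H^*(\HH\PP^{m-1})$.
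\end{proof}

Let $F=\PP_A(\ku)$ be the variety of flags $U_1\subset U_3$ with $U_3\in A$, and let $c=c_2(\ku_3/\ku_1)$, where $\ku_1\subset\ku_3$ is the tautological flag. The projection $f:F\to\PP^9$ is smooth, since $F$ is open in a Grassmann bundle. Its fiber over $[u]$ is the variety $\Sigma$ attached to the form $\Omega_u$ on $V/\langle u\rangle$. Set $B=\PP^9\setminus P$ and denote by $F_P$, $F_B$ the preimages of $P$, $B$. We get the following diagram, where the labels give the homotopy type of the fibers:
$$\xymatrix{F_P\ar@{^{(}->}[r]\ar[d]_{\HH\PP^2} & F\ar[d]^f & F_B\ar@{_{(}->}[l]\ar[d]^{\HH\PP^3}\\ P\ar@{^{(}->}[r]^{\iota} & \PP^9 & B.\ar@{_{(}->}[l]}$$
The outer vertical maps are fiber bundles. Indeed $\Omega_u$ has constant rank $6$ on $P$ and $8$ on $B$, and a two-form of constant rank on a vector bundle has constant coefficients in suitable local frames. By Lemma \ref{quaternionic} and Leray--Hirsch,
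\begin{equation}\label{LH}
H^*(F_P)=\bigoplus_{i=0}^2H^*(P)\,c^i,\qquad H^*(F_B)=\bigoplus_{i=0}^3H^*(B)\,c^i.
\end{equation}
In particular there are Hodge classes $\gamma_i\in H^{4i}(P)$, with $\gamma_0=1$, such that
$$c^3+\gamma_1c^2+\gamma_2c+\gamma_3=0\quad\text{on }F_P.$$

\begin{prop}\label{propP}
For each $j$ there is an exact sequence of integral Hodge structures
$$H^{j+17}(F)(9)\xrightarrow{\ \rho\ }H^j(P)\xrightarrow{\ a\,\mapsto\,(\iota_*(\gamma_ia))_i\ }\bigoplus_{i=0}^3H^{j+4i+6}(\PP^9)(2i+3).$$
For $j$ even, $\rho$ is injective. For $j$ odd, $H^j(P,\QQ)=0$.
\end{prop}

\begin{proof}
By \eqref{LH}, a class $x\in H^{j+17}(F_B)$ can be written uniquely as
$$x=b_0c^3+b_1c^2+b_2c+b_3,\qquad b_i\in H^{j+4i+5}(B).$$
Let $a_i=\res(b_i)\in H^{j+4i}(P)$. Since $f$ is smooth and $c$ is defined on all of $F$, the residue of $x$ along $F_P$ is
$$\res(x)=\sum_{i=0}^3a_ic^{3-i}=\sum_{i=1}^3(a_i-\gamma_ia_0)\,c^{3-i}.$$
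By \eqref{LH} again, $x$ extends to $F$ if and only if
\begin{equation}\label{extension}
a_i=\gamma_ia_0\quad\text{for all } i.
\end{equation}
For $y\in H^{j+17}(F)$, let $\rho(y)$ be the class $a_0$ attached to $x=y|_{F_B}$. This is a morphism of Hodge structures: taking the coefficient of $c^3$ contributes $6$ to the twist, and the residue contributes $3$. By \eqref{extension}, a class $a$ lies in the image of $\rho$ if and only if each $\gamma_ia$ is the residue of a class on $B$, that is, $\iota_*(\gamma_ia)=0$ for $0\le i\le3$. This proves exactness.

Let $j$ be even and $\rho(y)=0$. Then all the $a_i$ vanish by \eqref{extension}, so all the $b_i$ vanish by \eqref{residue}, and $y|_{F_B}=0$. Thus $y$ is the push-forward of a class of odd degree on $F_P$. By \eqref{LH}, it is a sum of terms $c^if^*\iota_*(a')$ with $a'\in H^*(P)$ of odd degree. These terms vanish since $\PP^9$ has no odd cohomology.

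For $j$ odd, the last term of the sequence is zero. By Lemma \ref{complement}, $\rho$ is then a surjection from a structure of weight $j-1$ to one of weight $j$, so $H^j(P,\QQ)=0$.
\end{proof}

\section{The K3 structure of the Debarre--Voisin hypersurface and its copies}

By \cite[Theorem 2.2]{dv}, the nonzero Hodge numbers of $\Lambda$ are $h^{-1,1}=h^{1,-1}=1$ and $h^{0,0}=20$, and $\Lambda\otimes\QQ$ is simple when $\Omega$ is very general. A Hodge substructure will be called \emph{primitive} if the quotient by it is torsion free.

\begin{defin}
We denote by $K$ the smallest primitive Hodge substructure of $\Lambda$ whose complexification contains $\Lambda^{-1,1}$.
\end{defin}

Up to the Tate twist, this is the structure called $K$ in \cite{bfm}. To each of the four varieties we attach a set of degrees:
$$J(Y_1)=\{14\},\qquad J(Y_2)=\{8\},\qquad J(T)=\{6,8,10\},\qquad J(P)=\{4,6,8\}.$$

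\begin{theorem}\label{main}
Assume {\rm (G1)--(G3)}, and let $X$ be one of $Y_1$, $Y_2$, $T$, $P$.
\begin{enumerate}
\item For $2p\in J(X)$, there is an embedding of integral Hodge structures $\Lambda(-p)\hookrightarrow H^{2p}(X)$, whose cokernel is torsion free of type $(p,p)$. For $X=Y_1,Y_2,T$, its image is $H^{2p}_{\van}(X)$.
\item This embedding identifies $K(-p)$ with the smallest primitive Hodge substructure of $H^{2p}(X)$ whose complexification contains $H^{p-1,p+1}(X)$. The quotient $H^{2p}(X)/K(-p)$ is of type $(p,p)$.
\item If $a\neq b$ and $a+b\notin J(X)$, then $H^{a,b}(X)=0$.
\item If $\Omega$ is very general, then $K=\Lambda$. So, up to twists, $K$ is the vanishing cohomology of $Y$, and of $Y_1$, $Y_2$ and $T$ in all the degrees listed.
\end{enumerate}
Moreover $X$ is a Fano variety. Thus $Y_1$ and $Y_2$ are Fano varieties with exactly one cohomology group of K3 type, while $T$ and $P$ have three.
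\end{theorem}

\begin{proof}
We first prove (1) and (3). For $X=Y_r$ or $T$, the quotient $H^{2p}(X)/H^{2p}_{\van}(X)$ embeds by $\iota_*$ in a twist of the cohomology of $I_r$ or $\Gr(2,V)$, so it is torsion free of type $(p,p)$. Proposition \ref{propT} then gives both claims for $T$, and Proposition \ref{propY} gives (1) for $Y_r$. Claim (3) for $Y_r$ follows from the Lefschetz hyperplane theorem and Poincar\'e duality, since the cohomology of $I_r$ is algebraic. For $P$, use Proposition \ref{propP} with $j=2p$. The last term of the sequence is torsion free of type $(p,p)$. By Lemma \ref{complement}, the first term is $\Lambda(-p)$ for $p=2,3,4$ and zero otherwise.

By (1), $\Lambda(-p)$ is primitive in $H^{2p}(X)$, and its complexification contains $H^{p-1,p+1}(X)$. The smallest substructure with these two properties can therefore be computed inside $\Lambda(-p)$, and is $K(-p)$. By complex conjugation its complexification also contains $H^{p+1,p-1}(X)$, which proves (2). Claim (4) follows from the simplicity of $\Lambda\otimes\QQ$.

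Finally, by adjunction the canonical bundles of $Y_1$, $Y_2$ and $T$ are $\ko(-6)$, $\ko(-3)$ and $\ko(-3)$. On $P$, the kernels of the forms $\Omega_u$ define a rank three subbundle $\kr\subset\kq$. The Pfaffian identifies $\det(\kq/\kr)$ with $\ko(3)$, so $\det\kr=\ko(-2)$. The normal bundle $(\wedge^2\kr^*)(1)$ of $P$ thus has determinant $\ko(7)$, and the canonical bundle of $P$ is $\ko(-3)$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 19]{bfm}. The identification of the vanishing cohomology is stated there for very general $\Omega$ and, in the case of $T$, in degrees $6$ and $10$; neither restriction is needed above. For $P$, Proposition \ref{propP} describes the three copies of $\Lambda$ as the orthogonal complement of the classes $h^n\gamma_i$, where $h$ is the hyperplane class. We have not compared intersection forms, which play no role in the statement; for $H^6(P)$ this is done in \cite{bs}.
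\end{remark}

\end{document}
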